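\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Rp}{\mathcal R_p}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\sect}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{prob}[defi]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

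\begin{document}
\title{On Algebraic Projections for Nonlinear Differential Equations in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic $p>0$ and let $\Rp=K(z_1,z_2,\ldots)\ls x$ be the differential field in which $z_i$ plays the role of the $i$-fold iterated logarithm of $x$. F\"urnsinn, Hauser and Kawanoue proved that $y'=ay$, for an algebraic power series $a$, has a non-zero solution whose projections $y|_{z_{k+1}=z_{k+2}=\cdots=0}$ are algebraic. It is shown here that every solution in $\Rp$ of an arbitrary system of algebraic differential equations is an $x$-adic limit of solutions with algebraic projections. The system may be nonlinear, implicit, underdetermined and irregular singular. Further, the general solution of an explicit system is written as an infinite composition of algebraic maps, and for linear systems the exact growth of the degrees of the projections is read off from the $p$-curvature.
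\end{abstract}

\section{Introduction}\label{sec:intro}

Abel's problem asks when $y'=ay$, for an algebraic function $a$, has a non-zero algebraic solution. In characteristic zero this is exceptional. Polynomial equations behave differently: by Artin's theorem \cite{Art69}, their formal solutions can always be approximated by algebraic ones. We show that in characteristic $p>0$ all ordinary algebraic differential equations have this property, for suitable notions of formal and of algebraic solution.

Let $K$ be a field of characteristic $p$. Since $y'=y$ has no non-zero solution in $K\ls x$, a larger field is needed. Extending work of Honda \cite{Hon81} and Dwork \cite{Dwo90}, F\"urnsinn and Hauser \cite{FH23} use
\[
\Rp=K(z_1,z_2,\ldots)\ls x,\qquad x'=1,\qquad z_i'=\frac1{xz_1\cdots z_{i-1}}.
\]
Put $w_0=1$ and $w_i=w_{i-1}^pz_i$, and write $K[w]=K[w_1,w_2,\ldots]\subseteq K[z_1,z_2,\ldots]$. For $K=\F_p$, they show that a regular singular linear equation with local exponents in $\F_p$ has a basis of solutions in the subring $\W=K[w]\ps x$.

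These solutions usually involve all the $z_i$, so they are not algebraic. The appropriate substitute was introduced in \cite{FH23,FHK24}. Let $\pi_k$ denote the substitution $z_{k+1}=z_{k+2}=\cdots=0$.

\begin{defi}
An element $y\in\Rp$ has \emph{algebraic projections} if, for some $m\ge0$, it lies in $K(z_1,\ldots,z_m)[z_{m+1},\ldots]\ls x$ and $\pi_k(y)$ is algebraic over $K(x,z_1,\ldots,z_k)$ for all $k\ge m$.
\end{defi}

The integer $m$ only serves to allow denominators. If the coefficients of $y$ are polynomials in the $z_i$, then all $\pi_k(y)$, $k\ge0$, are algebraic (Lemma~\ref{lem:code}), and we recover the notion of \cite{FHK24}.

The main theorem of F\"urnsinn, Hauser and Kawanoue \cite{FHK24} states that $y'=ay$, for algebraic $a\in\F_p\ps x$, has a non-zero solution with algebraic projections, which is moreover an infinite product of algebraic series. They also treat $y''=\pm y$, and ask about regular singular linear equations of higher order. We know of no earlier result for nonlinear equations, and we consider the question in the following form.

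By a \emph{system of algebraic differential equations} we mean finitely many polynomial equations $G(y,y',\ldots,y^{(q)})=0$ for a vector $y=(y_1,\ldots,y_n)$, whose coefficients lie in $K(z_1,\ldots,z_l)\ls x$ and are algebraic over $K(x,z_1,\ldots,z_l)$, for some $l\ge0$. The case $l=0$ is that of algebraic Laurent series coefficients.

\begin{prob}\label{prob:main}
Which systems of algebraic differential equations that are solvable in $\Rp$ have solutions with algebraic projections?
\end{prob}

All of them do, and such solutions are dense. Call $f\in\Rp$ \emph{differentially algebraic} if $f,f',f'',\ldots$ are algebraically dependent over $K(x,z_1,z_2,\ldots)$.

\begin{thm}\label{thm:main}
Let $\hat y\in\Rp^n$ be a solution of a system of algebraic differential equations, and let $N\in\N$.
\begin{enumerate}[(i)]
\item The system has a solution $y\in\Rp^n$ with algebraic projections such that $y\equiv\hat y\bmod x^N$.
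\item Assume that the coefficients of the system and the $\hat y_i$ lie in $K[w]\ls x$, and that the $\hat y_i$ are differentially algebraic. Then $y$ can be chosen in $K[w]\ls x^n$, so that $\pi_k(y)$ is defined and algebraic for every $k\ge0$.
\end{enumerate}
\end{thm}

For a non-trivial equation in one unknown, differential algebraicity is automatic. The linear question of \cite{FHK24} is a special case of (ii), see Corollary~\ref{cor:linear}.

For explicit systems, such as the Abel equation $y'=y^3+x$, a distinguished solution has algebraic projections, and the product formula of \cite{FHK24} becomes a composition formula. Let $v=(v_1,\ldots,v_n)$ be variables with $v'=0$, standing for the initial values. Following \cite{FHK24}, we call $\Phi\in K[v,w]\ps x^n$ \emph{xeric} if in no term of $\Phi-v$ the monomial in $x$ and $w$ is a $p$th power.

\begin{thm}\label{thm:comp}
Let $G\in K[y_1,\ldots,y_n]\ps x^n$ be algebraic over $K(x,y)$. Then $y'=G(x,y)$ has a unique xeric solution $\Phi$, and
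\[
\Phi=h_0\circ h_1\circ h_2\circ\cdots,\qquad h_k\in v+x^{p^k}w_k\,K[v,w_1,\ldots,w_k]\ps x^n,
\]
where the composition is taken in $v$. Both $h_k$ and $\pi_k(\Phi)=h_0\circ\cdots\circ h_k$ are algebraic over $K(x,v,z_1,\ldots,z_k)$.
\end{thm}

If $G=ay$ for a matrix $a$, then $\Phi=Yv$, and we call $Y$ the xeric fundamental matrix. In this case the optimal degree bound can be determined.

\begin{thm}\label{thm:degree}
Let $a$ be an $n\times n$ matrix of algebraic series in $K\ps x$, and let $E$ be the field generated by its entries over $K(x)$. Let $d\le n$ be the dimension of the $\F_p$-space spanned by the eigenvalues of the $p$-curvature of $y'=ay$. Then the field $E_k$ generated over $E(z_1,\ldots,z_k)$ by the entries of $\pi_k(Y)$ satisfies
\[
[E_k:E(z_1,\ldots,z_k)]=[E_0:E]\cdot p^{dk},\qquad [E_0:E]\le p^d.
\]
No fundamental matrix in $\GL_n(\W)$ gives a smaller degree, and the resulting bound $p^{n(k+1)}$ is attained for all $p$, $n$ and $k$.
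\end{thm}

For example, the $k$th projection of the xeric exponential function $\exp_p$ has degree exactly $p^{k+1}$.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects facts on primitives and on approximation in finitely many variables. In Section~\ref{sec:explicit} we characterize each projection of the xeric solution by a closed system of equations and deduce Theorem~\ref{thm:comp}. Section~\ref{sec:absorb} shows that, along a given solution, the effect of all higher logarithms can be absorbed into a small perturbation of the derivatives of finitely many of them. In Section~\ref{sec:approx} this perturbation is undone by solving an explicit system, which proves Theorem~\ref{thm:main}. Section~\ref{sec:degree} computes the degrees.

\section{Primitives and Algebraic Series}\label{sec:prelim}

We use the $w_j$ as coordinates. One has $K(w_1,\ldots,w_k)=K(z_1,\ldots,z_k)$, and $\pi_k$ sets $w_j=0$ for $j>k$. Let $\theta f=xf'$. From $z_j=w_j/w_{j-1}^p$ one gets
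\[
\theta w_j=\omega_j,\qquad\text{where }\omega_j=(w_1\cdots w_{j-1})^{p-1}.
\]
Let $\partial_j=\partial/\partial w_j$ act on the coefficients of a series, and let $\theta_0(bx^i)=ibx^i$ for $b\in K(w)$. Define the derivations
\[
\theta_k=\theta_0+\sum_{j=1}^k\omega_j\partial_j,\qquad
\delta_k=\sum_{j\ge k}(w_k\cdots w_{j-1})^{p-1}\partial_j\quad(k\geq 1).
\]
Then
\begin{equation}\label{eq:split}
\theta=\theta_k+\omega_{k+1}\delta_{k+1},\qquad \delta_k=\partial_k+w_k^{p-1}\delta_{k+1}.
\end{equation}
As $\delta_{k+1}$ commutes with $\theta_k$ and annihilates $\omega_{k+1}$, \emph{every $\delta_k$ commutes with $\theta$}.

Fix $m\ge0$ and let $A_m$ be either $K[w_1,\ldots,w_m]$ or $K(w_1,\ldots,w_m)$. For $m\le k\le\infty$ put $A_k=A_m[w_{m+1},\ldots,w_k]$, and let $A_k^{(p)}$ be the subring obtained by replacing each $w_j$ by $w_j^p$. With finitely many constant variables $v$, set
\[
B_k=A_k[v],\qquad C_k=A_k^{(p)}[v]\ps{x^p}.
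\]
Give $w_j$ the weight $p^{j-1}$, so that $\theta$ is homogeneous of weight $-1$ on $K[w]$. Let $\mu_e$ be the unique monomial of weight $e$ whose exponents are all less than $p$. Every $f\in B_k\ps x$ has a unique $x$-adically convergent expansion
\begin{equation}\label{eq:coord}
f=\sum_{0\le i<p}\ \sum_{0\le e<p^k}f_{ie}\,x^i\mu_e,\qquad f_{ie}\in C_k.
\end{equation}
We write $\sect f=f_{00}$. Thus $\Phi$ is xeric if and only if $\sect\Phi=v$. The next lemma refines the construction of primitives in \cite[Lem.~2.1]{FHK24} and uses the same ordering of monomials.

\begin{lem}\label{lem:prim}
\begin{enumerate}[(i)]
\item For $e\ge1$ one has $\theta\mu_e\in\F_p^\times\mu_{e-1}+\sum_{e'<e-1}\F_p[w_1^p,w_2^p,\ldots]\,\mu_{e'}$. In particular, $\theta$ is locally nilpotent on $B_k$.
\item The kernel of $\theta$ on $B_k\ps x$ is $C_k$.
\item For finite $k$, every $g\in B_k\ps x$ is uniquely of the form $\theta f+\omega_{k+1}c$ with $\sect f=0$ and $c\in C_k$. For $k=\infty$, it is uniquely of the form $\theta f$ with $\sect f=0$, and we write $f=\int g$. If $g\in x^iB_k$, then $f,c\in x^iB_k$.
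\end{enumerate}
\end{lem}

\begin{proof}
Let $w_r$ be the variable of least index in $\mu_e$. The term $\omega_r\partial_r\mu_e$ is a non-zero multiple of $\mu_{e-1}$. The terms $\omega_j\partial_j\mu_e$ with $j>r$ have weight $e-1$ and are divisible by $w_r^p$. This gives (i).

Hence $\theta$ maps the $A_k^{(p)}[v]$-span of the $\mu_e$ with $1\le e<p^k$ bijectively onto the span of those with $0\le e<p^k-1$. For finite $k$ the remaining monomial is $\mu_{p^k-1}=\omega_{k+1}$. This proves (ii) and (iii) on $x^iB_k$ for $p\mid i$. For $p\nmid i$ we have $\theta(x^ib)=x^i(i+\theta)b$, and $i+\theta$ is bijective on $B_k$ by local nilpotence.
\end{proof}

In the rest of this section $B$ and $B'$ denote polynomial rings in finitely many, possibly zero, variables over fields of characteristic $p$. A series in $B\ps x$ is called \emph{algebraic} if it is algebraic over $\Frac(B)(x)$. We use the following form of Artin approximation, which rests on Popescu's theorem \cite{Pop86}; see \cite{Ron18} for a survey.

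\begin{thm}[{\cite[Tag 0AH5]{Sta}}]\label{thm:popescu}
Let $R\subseteq B\ps x$ be the henselization of $B[x]$ along the ideal $(x)$. For every $N$, every solution in $B\ps x$ of a finite system of polynomial equations over $B[x]$ is congruent modulo $x^N$ to a solution in $R$.
\end{thm}

A \emph{code} of $f\in B\ps x$ consists of $r$ polynomials $P$ in $r$ variables over $B[x]$ and a vector $s\in B\ps x^r$ such that $P(s)=0$, $s_1=f$, and the Jacobian determinant of $P$ at $s$ is a unit. This description goes back to Artin and Mazur \cite{AM65}. By Hensel's lemma, $s$ is determined by $P$ and $s\bmod x$.

\begin{lem}\label{lem:code}
\begin{enumerate}[(i)]
\item A series is algebraic if and only if it lies in $R$, if and only if it has a code. It is then separable over $\Frac(B)(x)$.
\item A ring homomorphism $B\ps x\to B'\ps x$ which maps $B[x]$ to algebraic series maps all algebraic series to algebraic series.
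\end{enumerate}
\end{lem}

\begin{proof}
A non-zero polynomial has finitely many roots in $B\ps x$, so by Theorem~\ref{thm:popescu} they lie in $R$. The ring $R$ is a direct limit of \'etale $B[x]$-algebras. Each of these has a presentation with as many relations as generators and invertible Jacobian determinant \cite[Tag 00U9]{Sta}. Adding $f$ as a generator, we see that every $f\in R$ has a code. Finally, a solution of a square system with non-zero Jacobian determinant is separably algebraic over the field generated by the coefficients. This completes (i). Applied to the image of a code, it gives (ii).
\end{proof}

In finitely many variables, differential equations in characteristic $p$ become polynomial equations when expanded over the $p$th powers. This device is well known; for approximation theorems for differential equations in ordinary power series compare \cite{DL84}. We need the following version. Let $B$ be free of finite rank over a subring $B'$. Call an operator on $B\ps x$ \emph{admissible} if it is $B'\ps{x^p}$-linear and maps $B[x]$ into itself.

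\begin{prop}\label{prop:finite}
Consider finitely many equations for $u=(u_1,\ldots,u_n)$, each of them a polynomial over $B[x]$ in expressions $Tu_i$, with $T$ admissible, and $F(u)$, with $F\in B[t_1,\ldots,t_n]\ps x$ algebraic. For every $N\ge1$, every solution $\hat u\in B\ps x^n$ is congruent modulo $x^N$ to an algebraic solution.
\end{prop}

Taking $F$ independent of $t$, we see that algebraic coefficients are allowed.

\begin{proof}
For each $F$ choose a code $P(t,s)$, $s(t)$. Add new unknowns $s$ and the equations $P(u,s)=0$, and replace $F(u)$ by $s_1$. The new system has the solution $(\hat u,s(\hat u))$. By Hensel's lemma, any solution $(u,s)$ congruent to it modulo $x$ satisfies $s=s(u)$. So we may assume that no $F$ occurs.

A basis of $B[x]$ over $B'[x^p]$ is also a basis of $B\ps x$ over $B'\ps{x^p}$. In this basis the system becomes a finite polynomial system over $B'[x^p]$ for the coordinates of $u$. Now apply Theorem~\ref{thm:popescu} to $B'$ and the variable $x^p$.
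\end{proof}

This does not apply directly to $\Rp$, which has infinite dimension over its constants, and on which $\theta$ does not commute with the projections.

\section{Explicit Systems and the Composition Formula}\label{sec:explicit}

We keep the notation $A_k$, $B_k$, $C_k$, with $v=(v_1,\ldots,v_n)$, and write $D$ for the Jacobian matrix with respect to $v$. In \cite[\S5]{FHK24} a first order operator is corrected by a constant multiple of $\omega_{k+1}/x$. Equation \eqref{eq:closed} below is a nonlinear counterpart of this correction.

\begin{thm}\label{thm:cauchy}
Let $F\in xB_m\ps x^n$ be algebraic. There is a unique $\Phi\in B_\infty\ps x^n$ with
\[
\theta\Phi=F(\Phi),\qquad\sect\Phi=v,
\]
where $F(\Phi)$ means that $\Phi$ is substituted for $v$. For every finite $k\ge m$, the projection $\pi_k(\Phi)$ is algebraic.
\end{thm}

\begin{proof}
The two conditions say that $\Phi=v+\int F(\Phi)$. As $x$ divides $F$, the right-hand side is an $x$-adic contraction. So $\Phi$ exists and is unique. It satisfies $\Phi\equiv v\bmod x$, hence $D\Phi$ is invertible.

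Fix $k\ge m$. The derivations $\partial/\partial v_i$ and $\delta_{k+1}$ commute with $\theta$ and annihilate $A_m\ps x$. Therefore the columns of $D\Phi$ and the vector $\delta_{k+1}\Phi$ all solve the linear system $\theta Z=(DF)(\Phi)Z$. It follows that
\[
\widetilde V=(D\Phi)^{-1}\delta_{k+1}\Phi
\]
satisfies $\theta\widetilde V=0$, that is, $\widetilde V\in C_\infty^n$. Also $\widetilde V\equiv0\bmod x$. By \eqref{eq:split},
\[
\theta_k\Phi+\omega_{k+1}D\Phi\cdot\widetilde V=F(\Phi).
\]
Now $\pi_k$ commutes with $\theta_k$, $D$ and $\sect\cdot$, and $\theta_k=\theta$ on $B_k\ps x$. So the pair $(U,V)=(\pi_k\Phi,\pi_k\widetilde V)$ is a solution in $B_k\ps x$ of
\begin{equation}\label{eq:closed}
\theta U+\omega_{k+1}DU\cdot V=F(U),\qquad\sect U=v,\qquad\theta V=0,
\end{equation}
and $(U,V)\equiv(v,0)\bmod x$.

It is the only such solution. Indeed, let $(U^*,V^*)$ be another one, agreeing with $(U,V)$ modulo $x^i$ for some $i\ge1$. Then
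\[
\theta(U-U^*)+\omega_{k+1}(V-V^*)=F(U)-F(U^*)-\omega_{k+1}\big((DU-I)V-(DU^*-I)V^*\big).
\]
The right-hand side vanishes modulo $x^{i+1}$, because $F$, $DU-I$ and $V^*$ are divisible by $x$. By Lemma~\ref{lem:prim}(iii) the two solutions agree modulo $x^{i+1}$, and by induction they are equal.

The operators $\theta$, $\partial/\partial v_i$ and $\sect\cdot$ are admissible for $B=B_k$ and $B'=A_k^{(p)}[v_1^p,\ldots,v_n^p]$. By Proposition~\ref{prop:finite}, the system \eqref{eq:closed} has an algebraic solution congruent to $(v,0)$ modulo $x$. By uniqueness this solution is $(U,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Theorem~\ref{thm:cauchy} with $m=0$ and $F=xG$ gives $\Phi$ and the algebraicity of $\Phi_k=\pi_k(\Phi)$.

Let $\mathcal S$ be the closed subring of $K[v,w]\ps x$ of series in which the coefficient of $x^i$ has only monomials of weight at most $i/p$, the $v_j$ having weight $0$. We claim that $\int$ maps $x\mathcal S$ into $\mathcal S$. For $p\nmid i$, it acts on the coefficient of $x^i$ as $(i+\theta)^{-1}$, which does not raise weights. For $p\mid i$, this coefficient has weight at most $i/p-1$, and $\int$ raises the weight by one. This proves the claim.

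The fixed point iteration now shows $\Phi\in\mathcal S^n$. So every term of $\Phi$ containing $w_k$ is divisible by $x^{p^k}$. Setting $\Phi_{-1}=v$, we obtain $\Phi_k\equiv\Phi_{k-1}\bmod x^{p^k}w_k$ for all $k\ge0$.

Write $\Phi_{k-1}=v+xH(v)$. The equation $\Phi_{k-1}(h)=\Phi_k$ reads $h=\Phi_k-xH(h)$. Its right-hand side is a contraction of $B_k\ps x^n$ which preserves the closed set $v+x^{p^k}w_kB_k\ps x^n$. Hence there is a unique solution $h_k$, and it lies in this set. It is algebraic by Proposition~\ref{prop:finite} and uniqueness. Finally $h_0\circ\cdots\circ h_k=\Phi_k$ converges to $\Phi$.
\end{proof}

\section{Absorbing the Higher Logarithms}\label{sec:absorb}

Let $\C=K[w_1^p,w_2^p,\ldots]\ps{x^p}$ be the ring of constants of $\W$. Since $f/g=fg^{p-1}/g^p$, the field of constants of $\Frac\W$ is $Q=\Frac\C$. The derivations
\[
\eta_j=\delta_1^{p^{j-1}},\qquad j\ge1,
\]
will play a role similar to that of the $p^k$-curvatures in \cite{FHK24}. They commute with $\theta$ and annihilate $x$. As $w_i=\mu_{p^{i-1}}$, Lemma~\ref{lem:prim}(i) gives
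\begin{equation}\label{eq:triang}
\eta_jw_i=0\quad\text{for }i<j,\qquad\eta_jw_j\in\F_p^\times.
\end{equation}
We say that a vector $u$ over $K[w]\ls x$ has \emph{finite type} if the vectors $\eta_ju$, $j\ge1$, span a finite-dimensional $Q$-space. This can be checked on components, and it is preserved by $\theta$ and by multiplication with powers of $x$.

\begin{lem}\label{lem:type}
Every differentially algebraic $f\in K[w]\ls x$ has finite type.
\end{lem}

\begin{proof}
For some $l$ and $q$ there is a non-zero $P\in K[x,w_1,\ldots,w_l,t_0,\ldots,t_q]$ which vanishes at $t_i=\theta^if$. Choose $P$ of minimal total degree.

Suppose that all $\partial P/\partial t_i$ are zero. Applying $x^{-1}\theta_0,\partial_1,\ldots,\partial_l$ to the relation shows that the other partial derivatives of $P$ vanish at $t_i=\theta^if$. By minimality they are zero as well. Hence $P=\sum\kappa_sP_s^p$ with $\kappa_s\in K$ linearly independent over $K^p$. Comparing the coefficients of the monomials in $x$ and $w$, we find that each $P_s$ vanishes at $t_i=\theta^if$. This contradicts minimality.

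So some $\partial P/\partial t_i$ is non-zero. Again by minimality, the operator
\[
\sum_{i=0}^q\frac{\partial P}{\partial t_i}(f,\ldots,\theta^qf)\,\theta^i
\]
is non-zero. Applying $\eta_j$ to the relation shows that it annihilates $\eta_jf$ for all $j>l$. Its kernel in $\Frac\W$ has dimension at most $q$ over $Q$.
\end{proof}

\begin{prop}\label{prop:absorb}
Let $O$ be $K(w)\ps x$ or $\W$, and let $u\in O^n$. If $O=\W$, assume that $u$ has finite type. Let $l,M\in\N$. For every sufficiently large $m$ there are $\epsilon_{l+1},\ldots,\epsilon_m\in x^MO$ with
\[
\theta u=\theta_mu+\sum_{l<j\le m}\epsilon_j\partial_ju.
\]
\end{prop}

\begin{proof}
First let $O=K(w)\ps x$, a discrete valuation ring. The submodule $\NN=\sum_{j>l}O\,\partial_ju$ of $O^n$ is closed and is generated by finitely many of the $\partial_ju$. Moreover $\NN\cap x^{M+c}O^n\subseteq x^M\NN$ for some $c$. The vector $(\theta-\theta_m)u=\sum_{j>m}\omega_j\partial_ju$ lies in $\NN$ and tends to $0$ as $m\to\infty$. So it lies in $x^M\NN$ for large $m$, as required.

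Now let $O=\W$. This ring is not Noetherian, and finite generation has to be proved. Take $r\ge l$ minimal such that there is a relation
\[
\eta_{r+1}u=\sum_{l<j\le r}c_j\eta_ju,\qquad c_j\in Q.
\]
With $\chi(t)=t^{p^r}-\sum c_jt^{p^{j-1}}$ it reads $\chi(\eta_1)u=0$. We claim that $c_j\in x\W$ for all $j$.

Taking $p$th powers repeatedly, we find for every $i>l$ elements $a_{ij}\in Q$ with
\begin{equation}\label{eq:rem}
t^{p^{i-1}}\equiv\sum_{l<j\le r}a_{ij}t^{p^{j-1}}\bmod\chi,\qquad\text{hence}\qquad\eta_iu=\sum_{l<j\le r}a_{ij}\eta_ju.
\end{equation}
The vectors $\eta_ju$, $l<j\le r$, are linearly independent over $Q$. So the matrix of their coordinates \eqref{eq:coord} has a non-zero maximal minor $\Delta\in\C$. By Cramer's rule $\Delta a_{ij}\in\C$. Moreover $\Delta a_{ij}\to0$ as $i\to\infty$, because $\eta_iu\to0$ by \eqref{eq:triang}.

Let $\lambda\in\overline Q$ be a root of $\chi$. Let $\nu$ be a discrete valuation of $Q$ which is non-negative on $\C$, extended to $\overline Q$. By \eqref{eq:rem}, the numbers $p^{i-1}\nu(\lambda)$ are bounded below, so $\nu(\lambda)\ge0$. For $\nu=\ord_x$ they tend to infinity, so $\ord_x\lambda>0$. Consequently $\nu(c_j)\ge0$ for all such $\nu$, and $\ord_xc_j>0$. As a power series ring over a factorial ring, $\C$ is a Krull domain \cite[Thm.~12.4]{Mat86}, and hence an intersection of discrete valuation rings of $Q$. Thus $c_j\in\C$, and the claim follows.

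Put $\NN=\sum_{l<j\le r}\W\eta_ju$. From $\chi(\eta_1)^{p^i}u=0$ we get $\eta_{r+1+i}u=\sum_jc_j^{p^i}\eta_{j+i}u$. By induction,
\begin{equation}\label{eq:small}
\eta_{r+1+i}u\in x^{p^i}\NN\qquad\text{for all }i\ge0.
\end{equation}
By \eqref{eq:triang}, every derivation $\delta=\sum_{j>m}b_j\partial_j$ with $b_j\in K[w]$ can be rewritten as $\sum_{j>m}\tilde b_j\eta_j$ with $\tilde b_j\in K[w]$. Summing \eqref{eq:small}, where the coefficients of the generators of $\NN$ converge, we obtain
\begin{equation}\label{eq:tail}
\delta u\in\NN\quad\text{if }m\ge l,\qquad\delta u\in x^{p^{m-r}}\NN\quad\text{if }m\ge r.
\end{equation}
In particular $\NN'=\sum_{l<j\le r}\W\partial_ju$ is contained in $\NN$. Splitting $\eta_j=\sum_i(\eta_jw_i)\partial_i$ into the parts $i\le r$ and $i>r$, we see from \eqref{eq:tail} that $\NN\subseteq\NN'+x\NN$. Nakayama's lemma gives $\NN=\NN'$. Now apply \eqref{eq:tail} to $\delta=\theta-\theta_m$, for $m\ge r$ with $p^{m-r}\ge M$.
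\end{proof}

\section{Approximation for Solutions of Arbitrary Systems}\label{sec:approx}

We first show that a small algebraic perturbation of $\theta$ can be undone by a substitution with algebraic projections. As before, $A_m$ is $K[w_1,\ldots,w_m]$ or $K(w_1,\ldots,w_m)$.

\begin{prop}\label{prop:straight}
Let $l\le m$, let $M$ be a positive multiple of $p$, and let $\epsilon_{l+1},\ldots,\epsilon_m\in x^{M+1}A_m\ps x$ be algebraic. Put $\tilde\theta=\theta+\sum_{l<j\le m}\epsilon_j\partial_j$. There is a continuous $K$-algebra homomorphism $\varphi\colon A_m\ps x\to A_\infty\ps x$, fixing $x,w_1,\ldots,w_l$, such that
\begin{enumerate}[(i)]
\item $\varphi(f)\equiv f\bmod x^M$ for all $f$,
\item $\theta\circ\varphi=\varphi\circ\tilde\theta$,
\item $\pi_k\varphi(f)$ is algebraic for all algebraic $f$ and all $k\ge m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let the indices $i,j$ run from $l+1$ to $m$. Form the columns $\mathbf w=(w_i)$, $\omega=(\omega_i)$, $\epsilon=(\epsilon_i)$ and $v=(v_i)$, and the matrices $J=(\delta_jw_i)$ and $\Gamma=(\partial_j\omega_i)$. The matrix $J$ is unipotent triangular, with entries in $K[w_1,\ldots,w_m]$. Since $\theta\delta_jw_i=\delta_j\omega_i$, we have $\theta J=\Gamma J$.

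Let $\psi\colon A_m\ps x\to B_m\ps x$ be the substitution $\mathbf w\mapsto\mathbf w+x^MJv$. It is also defined when $A_m$ is a field, since it is the identity modulo $x$. Set
\[
F=x^{-M}J^{-1}\big(\psi(\omega)-\omega-x^M\Gamma Jv+\psi(\epsilon)\big).
\]
By Taylor's formula, the sum of the first three terms in the bracket is divisible by $x^{2M}$. So $F$ is divisible by $x$, and it is algebraic by Lemma~\ref{lem:code}.

Let $\xi=\Phi|_{v=0}$, with $\Phi$ from Theorem~\ref{thm:cauchy}. Then $\theta\xi=F(\xi)$, and $\pi_k(\xi)$ is algebraic for $k\ge m$. Define $\varphi$ as $\psi$ followed by $v\mapsto\xi$. Then (i) is clear, and (iii) follows from Lemma~\ref{lem:code}(ii) applied to $\pi_k\varphi$. As $\theta x^M=0$,
\[
\theta\varphi(\mathbf w)=\omega+x^M\Gamma J\xi+x^MJF(\xi)=\varphi(\omega+\epsilon)=\varphi(\tilde\theta\mathbf w).
\]
The two sides of (ii) also agree on $x,w_1,\ldots,w_l$. By the Leibniz rule and continuity they agree everywhere.
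\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O=K(w)\ps x$ in case (i) and $O=\W$ in case (ii). We may assume $q\geq1$. Take as new unknown the vector $u=x^{pb}(y,\theta y,\ldots,\theta^{q-1}y)$, with $b\in\N$ so large that the corresponding $\hat u$ has entries in $O$. After multiplication by powers of $x$, the system is equivalent to a first order system
\[
G(u,\theta u)=0,
\]
whose coefficients lie in $O$, involve only $x,w_1,\ldots,w_l$, and are algebraic. In case (ii), $\hat u$ has finite type by Lemma~\ref{lem:type}. Let $M\ge N+pb$ be a positive multiple of $p$.

Choose $m\ge l$ so large that $\hat u\bmod x^M$ involves only $w_1,\ldots,w_m$, and that Proposition~\ref{prop:absorb} applies with $M+1$ in place of $M$. We obtain $\hat\epsilon_j\in x^{M+1}O$ such that $(\hat u,\hat\epsilon)$ solves
\begin{equation}\label{eq:pde}
G\Big(u,\ \theta_mu+\sum_{l<j\le m}\epsilon_j\partial_ju\Big)=0.
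\end{equation}
We regard both $u$ and $\epsilon$ as unknowns. No derivative with respect to $w_{m+1},w_{m+2},\ldots$ occurs in \eqref{eq:pde}.

We claim that \eqref{eq:pde} has an algebraic solution $(f,\epsilon)$ with entries in $O$, involving only finitely many variables $w_1,\ldots,w_{m'}$, such that
\begin{equation}\label{eq:claim}
f\equiv\hat u\bmod x^M,\qquad\epsilon\equiv0\bmod x^{M+1},\qquad\partial_jf=0\quad\text{for }j>m.
\end{equation}
In case (ii), the pair $(\pi_m\hat u,\pi_m\hat\epsilon)$ also solves \eqref{eq:pde}. Approximate it modulo $x^{M+1}$ by Proposition~\ref{prop:finite}, with $B=K[w_1,\ldots,w_m]$ and $B'=K[w_1^p,\ldots,w_m^p]$. This gives the claim with $m'=m$.

In case (i), approximate $(\hat u,\hat\epsilon)$ modulo $x^{M+1}$ by Proposition~\ref{prop:finite}, using the fields
\[
B=K(w_1,w_2,\ldots),\qquad B'=K(w_1^p,\ldots,w_m^p,w_{m+1},w_{m+2},\ldots).
\]
Choose codes $(P,s)$ for the resulting series. The polynomials $P$ and the vectors $s\bmod x$ involve only $w_1,\ldots,w_{m'}$, for some $m'\ge m$. By Hensel's lemma the series are algebraic elements of $K(w_1,\ldots,w_{m'})\ps x$. Now replace $w_j$ by $w_j^p$ for $m<j\le m'$. This substitution commutes with $\theta_m,\partial_1,\ldots,\partial_m$, fixes the coefficients of $G$ and $\hat u\bmod x^M$, and preserves algebraicity. It therefore yields a solution satisfying \eqref{eq:claim}.

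By \eqref{eq:claim} we have $\theta_mf=\theta f$. So $G(f,\tilde\theta f)=0$ for $\tilde\theta=\theta+\sum\epsilon_j\partial_j$. Apply Proposition~\ref{prop:straight} with $m'$ in place of $m$, setting $\epsilon_j=0$ for $m<j\le m'$, and taking for $A_{m'}$ the field in case (i) and the polynomial ring in case (ii). Since $\varphi$ fixes the coefficients of $G$, the vector $u=\varphi(f)$ satisfies
\[
G(u,\theta u)=\varphi\big(G(f,\tilde\theta f)\big)=0,\qquad u\equiv\hat u\bmod x^M,
\]
and $\pi_k(u)$ is algebraic for all $k\ge m'$. In case (ii) its entries lie in $\W$, and the projections with $k<m'$ are algebraic by Lemma~\ref{lem:code}(ii). The first $n$ entries of $x^{-pb}u$ form the desired solution $y$.
\end{proof}

The non-vanishing of a differential polynomial is an open condition in the $x$-adic topology. So Theorem~\ref{thm:main} remains true if finitely many inequations are added to the system. This covers \cite[Problem~1.1]{FHK24}.

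\begin{cor}\label{cor:linear}
Let $K=\F_p$. A linear differential equation with algebraic power series coefficients, a regular singularity at $0$ and local exponents in $\F_p$ has a basis of solutions in $\W$ with algebraic projections.
\end{cor}

\begin{proof}
There is a basis in $\W$ by \cite{FH23}, see also \cite[\S2]{FHK24}. Approximate its members by Theorem~\ref{thm:main}(ii) so closely that the Wronskian stays non-zero.
\end{proof}

\begin{ex}
Consider a Briot--Bouquet equation $xy'=G(x,y)$, with $G\in K[x,y]$ and $G(0,0)=0$, and put $\lambda=\frac{\partial G}{\partial y}(0,0)$. By Lemma~\ref{lem:prim}, $\theta$ is surjective and locally nilpotent on $K[w]$. Hence $\theta-\lambda$ is surjective on every $x^iK[w]$, and a solution in $x\W$ can be constructed term by term. By Theorem~\ref{thm:main}(ii) there is one with algebraic projections, for every value of $\lambda$.
\end{ex}

\begin{rem}
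It is not enough that the coefficients of the system have algebraic projections. The series $g=\sum_{j\ge1}x^{1+p\cdot j!}w_j$ has polynomial projections. Every solution $y\in\Rp$ of $\theta y=g$ satisfies
\[
\theta_0y=\sum_{j\ge1}x^{1+p\cdot j!}(1+\theta)^{-1}w_j.
\]
By \eqref{eq:triang}, each polynomial $(1+\theta)^{-1}w_j=\sum_i(-\theta)^iw_j$ has a non-zero constant term. So $\theta_0\pi_k(y)$, whenever defined, is transcendental by Liouville's inequality. Since algebraic series are separable, their derivatives are algebraic, and hence $\pi_k(y)$ is transcendental as well.
\end{rem}

\section{The Degrees of the Projections}\label{sec:degree}

Let $a$ and $E$ be as in Theorem~\ref{thm:degree}. Put $a_1=a$ and $a_{i+1}=a_i'+a_ia$, so that $Y^{(i)}=a_iY$ for every solution matrix $Y$. Up to sign, $a_p$ is the $p$-curvature. Let $\Psi=x^pa_p$, and let $\Lambda$ be the $\F_p$-span of its eigenvalues in an algebraic closure of $\Rp$. Then $\dim\Lambda=d$.

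In analogy with the series $g_i$ used for the exponential function in \cite[\S3]{FHK24}, define additive power series $s_k\in K[w_1,\ldots,w_{k-1}]\ps t$ by
\[
s_1=-\sum_{j\ge0}t^{p^j},\qquad w_k^ps_{k+1}=-\sum_{j\ge1}(w_ks_k)^{p^j}.
\]
The lowest term of $s_k$ is $\pm t^{p^{k-1}}$, and
\begin{equation}\label{eq:AS}
s_1^p-s_1=t,\qquad(w_k^ps_{k+1})^p-w_k^ps_{k+1}=(w_ks_k)^p.
\end{equation}
Set $S_k=s_k(\Psi)$. These matrices are polynomials in $\Psi$ over $\Rp$, as the finite-dimensional space $\Rp[\Psi]$ is closed.

\begin{lem}\label{lem:proj}
Let $Y$ be any matrix over $\W$ with $Y'=aY$. Then $\delta_kY=S_kY$ for $k\ge1$. For $k\ge0$, the matrix $Z=\pi_k(Y)$ solves
\begin{equation}\label{eq:projlin}
\theta Z=(xa-\omega_{k+1}S_{k+1})Z.
\end{equation}
\end{lem}

\begin{proof}
Each $\delta_k$ is locally nilpotent on $K[w]$, being a shifted copy of $\delta_1$. So for $\tau=\delta_1$ and for $\tau=w_k^p\delta_{k+1}$ we have
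\begin{equation}\label{eq:telescope}
\tau Y=-\sum_{j\ge0}(\tau^p-\tau)^{p^j}Y.
\end{equation}
As $\theta_0^p=\theta_0$ commutes with $\delta_1$, one has $(\delta_1^p-\delta_1)Y=(\theta^p-\theta)Y=x^pY^{(p)}=\Psi Y$. Since $\delta_1\Psi=0$, formula \eqref{eq:telescope} gives $\delta_1Y=S_1Y$.

Jacobson's formula $(\partial_k+b)^p=\partial_k^p+b^p+\partial_k^{p-1}(b)$ applies to $b=w_k^{p-1}\delta_{k+1}$, whose derivatives with respect to $w_k$ commute with each other. By \eqref{eq:split} it gives
\[
\delta_k^p=w_k^{p(p-1)}\delta_{k+1}^p-\delta_{k+1}.
\]
Thus $\tau^p-\tau=w_k^p\delta_k^p$ for $\tau=w_k^p\delta_{k+1}$. By induction, and because $\delta_kS_k=0$, this derivation maps $Y$ to $(w_kS_k)^pY$ and annihilates $(w_kS_k)^p$. Now \eqref{eq:telescope} gives $\delta_{k+1}Y=S_{k+1}Y$. Finally, apply $\pi_k$ to $\theta_kY+\omega_{k+1}S_{k+1}Y=xaY$.
\end{proof}

From now on $Y$ is the xeric fundamental matrix, and $\Omega_k$ is the algebraic closure of $K(x,w_1,\ldots,w_k)$ inside that of $\Rp$.

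\begin{lem}\label{lem:fields}
The field $E_k$ is generated over $E(w_1,\ldots,w_k)$ by the entries of $S_{k+1}$. It contains the entries of $S_1,\ldots,S_k$.
\end{lem}

\begin{proof}
Let $L$ be the field generated over $E(w_1,\ldots,w_k)$ by the entries of $S_{k+1}$. By Theorem~\ref{thm:comp} and Lemma~\ref{lem:code}, $E_k$ is separably algebraic over $K(x,w_1,\ldots,w_k)$, hence stable under $\theta$. So $L\subseteq E_k$ by \eqref{eq:projlin}.

By separability, $L=K(x,w_1,\ldots,w_k)L^p$. Hence the coordinates \eqref{eq:coord} of the elements of $L$ lie in the field $L_0$ of constants of $L$. Equation \eqref{eq:projlin} together with $\sect Z=I$ is therefore a finite linear system over $L_0$ for the coordinates of a matrix $Z$ over $K(w_1,\ldots,w_k)\ls x$. Its only solution is $\pi_k(Y)$: every solution of \eqref{eq:projlin} is $\pi_k(Y)C$ with $C$ constant, and $\sect{\pi_k(Y)C}=C$. So the coordinates of $\pi_k(Y)$ lie in $L_0$, and $E_k=L$.

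In particular $S_1,\ldots,S_{k+1}$ have separably algebraic entries and lie in the commutative algebra $\Omega_k[\Psi]$. Let $\gamma$ be an automorphism of $\Omega_k$ over $E_k$, and put $Z_j=\gamma S_j-S_j$. By \eqref{eq:AS},
\[
Z_1^p=Z_1,\qquad w_j^{p^2-p}Z_{j+1}^p-Z_{j+1}=Z_j^p\quad(1\le j\le k),\qquad Z_{k+1}=0.
\]
Descending induction shows that all $Z_j$ are nilpotent. Ascending induction then shows that they are zero. By separability, the entries of the $S_j$ lie in $E_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The elements $\lambda\in\Lambda$ have positive order in $x$. So $s_j(\lambda)$ converges, is additive in $\lambda$, and is non-zero for $\lambda\ne0$. It lies in $\Omega_{j-1}$ by \eqref{eq:AS}.

Fix $k\ge0$, and put $X=w_k^pS_{k+1}$ and $\xi(\lambda)=w_k^ps_{k+1}(\lambda)$. On the generalized eigenspace of $\Psi$ for an eigenvalue $\lambda$, the matrix $X$ has the single eigenvalue $\xi(\lambda)$. Let $L=E$ if $k=0$, and $L=E_{k-1}(w_k)$ otherwise. By Lemma~\ref{lem:fields}, $[E_k:L]$ is the number of conjugates of $X$ over $L$.

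Let $\gamma$ be an automorphism of $\Omega_k$ over $L$. By \eqref{eq:AS} it fixes $X^p-X$, so $Z=\gamma X-X$ satisfies $Z^p=Z$. Thus $Z$ is diagonalizable with eigenvalues in $\F_p$. Being a polynomial in $\Psi$, it acts on the generalized eigenspace for $\lambda$ as a scalar, namely
\[
\gamma\big(\xi(\gamma^{-1}\lambda)\big)-\xi(\lambda).
\]
This expression is additive in $\lambda\in\Lambda$. So $Z$ is determined by an $\F_p$-linear form on $\Lambda$, and $[E_k:L]\le p^d$.

For $k\ge1$ we prove equality. The generalized eigenspaces of $\Psi$ are defined over $\Omega_{k-1}(w_k)\supseteq L$. An automorphism over this field which fixes $X$ therefore fixes all $\xi(\lambda)$. By \eqref{eq:AS}, the element $\zeta=\xi(\lambda)-w_ks_k(\lambda)$ satisfies
\[
\zeta^p-\zeta=w_ks_k(\lambda).
\]
The right-hand sides form an $\F_p$-space of dimension $d$. Its non-zero elements have a simple pole at $w_k=\infty$, so they are not of the form $g^p-g$ with $g\in\Omega_{k-1}(w_k)$. By Artin--Schreier theory, the $\xi(\lambda)$ generate a Galois extension of $\Omega_{k-1}(w_k)$ of degree $p^d$. Hence $X$ has at least $p^d$ conjugates, and $[E_k:E_{k-1}(w_k)]=p^d$. The degree formula follows by induction.

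If another fundamental matrix in $\GL_n(\W)$ has an algebraic $k$th projection, then the field generated by this projection over $E(w_1,\ldots,w_k)$ is stable under $\theta$. By \eqref{eq:projlin} it contains the entries of $S_{k+1}$, and hence $E_k$.

Finally take $a=\operatorname{diag}(1,x^p,\ldots,x^{(n-1)p})$. Then $a_p=a^p$, the eigenvalues of $\Psi$ are the $(x^{ip+1})^p$ for $0\le i<n$, and $d=n$. Every non-trivial $\F_p$-linear combination of the $x^{ip+1}$ has a pole of order prime to $p$ at infinity. As above, Artin--Schreier theory gives $[E_0:E]=p^n$. So the degree is $p^{n(k+1)}$ for all $k$.
\end{proof}

One refinement of Theorem~\ref{thm:main} is left open. An underdetermined system may have solutions in $\W^n$ which are not differentially algebraic. Part (i) approximates them by solutions with algebraic projections, but it may introduce denominators in finitely many of the $z_i$. We do not know whether these denominators can always be avoided.

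\end{document}
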